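\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sd}{\langle\nabla\rangle}
\newcommand{\wo}{{\widetilde\omega}}
\newcommand{\wq}{{\widehat q}}
\newcommand{\ls}{\lesssim}
\newcommand{\ov}{\overline}

\title[Probabilistic Strichartz estimates without the Leibniz rule]
{Probabilistic Strichartz estimates in Schatten classes without the fractional Leibniz rule}
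\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the two Strichartz estimates of Hadama and Yamamoto for randomized operators. Their proof rests on the fractional Leibniz rule. We replace this rule by the binomial theorem for an auxiliary Gaussian field, and both estimates become instances of one inequality. The argument covers every exponent in the original statements except one triple in each dimension $d\ge3$. We prove that the first estimate is false at that triple. We also obtain their three local existence theorems for the Hartree equation from a single short argument, under weaker assumptions on the data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Strichartz estimates in Schatten classes}
The density of an operator $\gamma$ on $L^2(\R^d)$ is the diagonal $\rho(\gamma)(x)=\gamma(x,x)$ of its kernel. This paper concerns inequalities of the form
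\begin{equation}\label{eq:SS}
\|\rho(e^{it\Delta}\gamma_0e^{-it\Delta})\|_{L^p_tL^q_x}\ls\|\gamma_0\|_{\FS^\alpha},
\qquad \frac2p+\frac dq=d,
\end{equation}
where $\FS^\alpha$ is the Schatten class. The case $\alpha=1$ is the classical Strichartz estimate. Frank, Lewin, Lieb and Seiringer \cite{FLLS} and Frank and Sabin \cite{FS} showed that the best exponent is $\alpha=\frac{2q}{q+1}$ when $1\le q<\frac{d+1}{d-1}$. Data with Sobolev regularity were treated in \cite{BHLNS}.

Hadama and Yamamoto \cite{HY} found that $\alpha$ can be raised if $\gamma_0$ is randomized, and they allowed derivatives on the density. We take their two estimates \cite[Theorems 1.6 and 1.7]{HY} as the main theorem of that paper. \textit{Our aim is to prove them from the one-particle Strichartz estimates by elementary steps.}

\subsection{Hartree equation for infinitely many particles}
For real $f\in L^1\cap L^\infty$, the operator $\gamma_f=f(-i\nabla)$ is a stationary state of the Hartree equation with a real interaction $w$. A perturbation $Q$ of this state solves
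\begin{equation}\label{eq:NLH}
i\partial_tQ=[-\Delta+w*\rho_Q,\,Q+\gamma_f],\qquad Q(0)=Q_0,
\end{equation}
where $\rho_Q=\rho(Q)$. The study of \eqref{eq:NLH} began with Lewin and Sabin \cite{LS1,LS2}; see also \cite{CHP,Had}. The chief application in \cite{HY} is local existence for random $Q_0$ in dimensions one, two and three. It is proved there separately in each dimension.

\subsection{Randomization for compact operators}
Random coefficients in an eigenfunction expansion were used by Burq and Tzvetkov \cite{BT}. For random coefficients on unit frequency cubes, see \cite{LM,BOP}. The following operator versions are from \cite{HY}.

Let $(g_n)_{n\ge1}$ and $(h_k)_{k\in\Z^d}$ be families of independent real random variables on $\Omega$ and $\widetilde\Omega$, respectively, such that
\begin{equation}\label{eq:subg}
\E e^{\zeta g_n}\le e^{C\zeta^2},\qquad \E e^{\zeta h_k}\le e^{C\zeta^2}\qquad(\zeta\in\R).
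\end{equation}
Let $\Pi_k$ be the Fourier projection to $k+[0,1]^d$, and put $\CR^\wo=\sum_kh_k(\wo)\Pi_k$. If $\sd^\sigma\gamma_0\sd^\sigma$ is compact, its singular value decomposition gives
\[
\gamma_0=\sum_na_n|u_n\rangle\langle v_n|,\qquad a_n\ge0,
\]
with $(u_n)$ and $(v_n)$ orthonormal in $H^\sigma$. The \textit{singular value randomization} and the \textit{full randomization} are
\[
\gamma_0^{\omega;\sigma}=\sum_na_ng_n(\omega)|u_n\rangle\langle v_n|,\qquad
\gamma_0^{\omega,\wo;\sigma}=\sum_na_ng_n(\omega)|\CR^\wo u_n\rangle\langle \CR^\wo v_n|.
\]
The densities of their free evolutions are summed term by term. We write $\gamma_0^\omega=\gamma_0^{\omega;0}$. For self-adjoint $\gamma_0$ we take $v_n=\pm u_n$.

\subsection{Notations}
We write $U=U(t)=e^{it\Delta}$, $D=-i\nabla$ and
\[
\|\gamma_0\|_{\CH^{\sigma,\alpha}}=\|\sd^\sigma\gamma_0\sd^\sigma\|_{\FS^\alpha}=\|a\|_{\ell^\alpha}.
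\]
The subscript $t$ refers to $\R$, and the subscript $T$ to the time interval $[0,T]$. Implicit constants never depend on $r$ or $T$.

\subsection{Main results}
\subsubsection{Strichartz estimates in Schatten classes}

\begin{theorem}\label{thm:1}
Let $d\ge1$, $0\le\sigma<\frac d2$ and $p,q\in[1,\infty)$ satisfy
\[
\frac2p+\frac dq=d-\sigma,\qquad \frac1q\ge\frac12-\frac1d .
\]
If $d\ge3$, exclude the triple
\begin{equation}\label{eq:exc}
(\sigma,p,q)=\Big(\frac d2-1,\ 1,\ \frac{2d}{d-2}\Big).
\end{equation}
Then, for $\alpha=\min(p,q,2)$ and $\max(p,q)\le r<\infty$,
\begin{equation}\label{eq:main1}
\|\sd^\sigma\rho(U\gamma_0^{\omega;\sigma}U^*)\|_{L^r_\omega L^p_tL^q_x}\ls r^{1/2}\|\gamma_0\|_{\CH^{\sigma,\alpha}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:2}
Let $d\ge1$, $\sigma\ge0$, $p\in[2,\infty)$ and $q\in[1,\infty)$, with $\frac2p+\frac dq=d$. Then, for $\max(q,2)\le\wq<\infty$ and $\max(p,\wq)\le r<\infty$,
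\[
\|\sd^\sigma\rho(U\gamma_0^{\omega,\wo;\sigma}U^*)\|_{L^r_{\omega,\wo}L^p_tL^\wq_x}\ls r^{3/2}\|\gamma_0\|_{\CH^{\sigma,2}}.
\]
\end{theorem}

The statement in \cite{HY} includes the triple \eqref{eq:exc}, but it has to be removed.

\begin{proposition}\label{prop:false}
Let $d\ge3$, and suppose that $g_1$ is not almost surely zero. At \eqref{eq:exc}, the estimate \eqref{eq:main1} fails already for operators of rank one.
\end{proposition}

\begin{remark}
In \cite{HY}, the point $(\frac1q,\frac1p)$ is required to lie in the convex hull of
\[
\mathrm A=(0,\tfrac d2-\sigma),\quad \mathrm B=(1-\tfrac{2\sigma}d,0),\quad \mathrm C=(1,0),\quad \mathrm D=(1-\tfrac2d,1).
\]
This implies our condition $\frac1q\ge\frac12-\frac1d$. Indeed, the condition is void for $d=1$, and for $\sigma=0$ it follows from $p\ge1$. Otherwise, a point of the hull on the line $\frac2p+\frac dq=d-\sigma$ gives total weight $\frac12$ to $\mathrm C$ and $\mathrm D$, so $\frac1q\ge\frac12(1-\frac2d)$.

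Thus Theorems \ref{thm:1} and \ref{thm:2} contain every valid case of \cite[Theorems 1.6 and 1.7]{HY}. The triple \eqref{eq:exc} is the midpoint of $\mathrm{AD}$, where the original proof would need a false $L^2_tL^\infty_x$ estimate. The applications in \cite{HY} have $p\ge2$ and are unaffected.
\end{remark}

\subsubsection{Applications to the Hartree equation for infinitely many particles}
We keep the interactions of \cite{HY}, and choose exponents as follows.
\[
\begin{array}{c|l|c|c}
d&w&(p,q)&\nu\\ \hline
1&\text{finite signed measure}&(4,2)&2\\
2&L^1\cap L^{1+\varepsilon}\text{ for some }\varepsilon\in(0,1)&(2,2)&\frac1\nu=\frac12-\frac{\varepsilon}{1+\varepsilon}\\
3&L^1\cap L^\infty&(2,3/2)&4
\end{array}
\]

\begin{theorem}\label{thm:3}
Let $d,w,p,q,\nu$ be as in the table, let $f\in L^1\cap L^\infty$ be real, and let $Q_0\in\FS^q$ be self-adjoint. For almost every $\omega$ there is $T>0$ such that \eqref{eq:NLH} with datum $Q_0^\omega$ has exactly one solution $Q\in C_T\FS^2$ with $w*\rho_Q\in L^p_T(L^2\cap L^\nu)$. Moreover, $\rho_Q\in L^p_T(L^2+L^q)$.
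\end{theorem}

\begin{remark}
The last assertion gives $\rho_Q\in L^p_TL^2$ for $d=1,2$, and $w*\rho_Q\in L^2_T(L^2\cap L^\infty)$ for $d=3$. So Theorem \ref{thm:3} contains \cite[Theorems 1.11, 1.12 and 1.14]{HY}. For $d=2,3$, those theorems require $Q_0\in\FS^{q-\delta}$ or $Q_0\in\CH^{\delta,q}$ with $\delta>0$. No such margin is needed here. We do not revisit the remaining applications in \cite{HY}.
\end{remark}

\subsection{Strategy of the proof}
Khintchine's and Minkowski's inequalities reduce both estimates to operators of rank one. This step is the same as in \cite{HY}. The real issue is to apply $\sd^\sigma$ to the product $Uu\,\ov{Uv}$. For this, \cite{HY} quotes the fractional Leibniz rule of Kato and Ponce \cite{KP,GO}, a theorem of bilinear multiplier and Littlewood--Paley theory.

We use instead the identity
\[
\langle\xi-\eta\rangle^\sigma=c\,\E\big(B(\xi,1)-B(\eta,0)\big)^{2m},
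\]
where $B$ is a fractional Brownian field. The binomial theorem separates $\xi$ from $\eta$. The resulting multipliers are rough, but they commute with $U$ and $\CR^\wo$. They therefore act on the data, where Plancherel's theorem is enough. The only estimate that we quote for Theorems \ref{thm:1} and \ref{thm:2} is the one-particle Strichartz estimate, whose $L^2$ version is itself the rank-one case of Theorem \ref{thm:1} with $\sigma=0$.

The existence of $B$ goes back to Schoenberg \cite{Sch} and L\'evy. Factoring a symbol through a Hilbert space is the usual way to bound a Schur multiplier; see \cite{BS}. The closest treatment of the Leibniz rule known to us is that of D'Ancona \cite{DA}, who combines an integral formula for $|\nabla|^\sigma$, $\sigma<2$, with square function estimates.

For Theorem \ref{thm:3}, we solve for the potential alone, as in \cite{LS2}. We use the resolvent formula and the retarded Schatten bound of Hadama \cite[Section 3]{Had}. The additional idea is to let one weight dominate both potentials, their difference and the test function. The Lipschitz bound is then the resolvent identity. This removes the iterated Duhamel expansions, the multilinear Christ--Kiselev lemma and the estimates of \cite{BHLNS} from the argument.

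\section{Probabilistic Strichartz estimates}

\subsection{Basic tools}
Let $s\ge0$, $2\le p_*<\infty$ and $2\le q_*\le\infty$. The Strichartz estimate says that
\begin{equation}\label{eq:Str}
\|Uu\|_{L^{p_*}_tL^{q_*}_x}\ls\|u\|_{H^s}\quad\text{if}\quad
\frac2{p_*}+\frac d{q_*}=\frac d2-s\quad\text{and}\quad(p_*,q_*)\ne(2,\infty).
\end{equation}
For $q_*<\infty$ this is \cite{KT} with Sobolev's embedding. For $q_*=\infty$ it is \cite[Proposition 2.1]{GLNY}.

The next lemma is standard (compare \cite{BT}), and it applies equally to $(h_k)$.

\begin{lemma}\label{lem:series}
Let $X=L^{p_1}\cdots L^{p_k}$ be a mixed Lebesgue space with $1\le p_i\le r<\infty$, and let $\alpha=\min(2,p_1,\dots,p_k)$. Then
\[
\Big\|\sum_ng_nF_n\Big\|_{L^r_\omega X}\ls r^{1/2}\Big(\sum_n\|F_n\|_X^\alpha\Big)^{1/\alpha}.
\]
\end{lemma}

\begin{proof}
It suffices to treat finite sums of real functions. If $z=\sum c_ng_n$ with $\|c\|_{\ell^2}=1$, then $\E e^{\pm\sqrt r z}\le e^{Cr}$ by \eqref{eq:subg}. Since $|z|^r\le r^{r/2}e^{\sqrt r|z|}$, we get $\|z\|_{L^r_\omega}\ls r^{1/2}$. Now move $L^r_\omega$ inside $X$ by Minkowski's inequality, apply this bound at each point, use $\ell^\alpha\subset\ell^2$, and move $\ell^\alpha$ outside $X$.
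\end{proof}

\subsection{Key estimate}
Let $(S,X)$ be either $(U,\,L^p_tL^q_x)$ or $(U\CR^\wo,\,L^r_\wo L^p_tL^\wq_x)$. In both cases $S$ is a Fourier multiplier with locally bounded symbol, depending on parameters.

\begin{lemma}\label{lem:key}
Let $\sigma\ge0$. Suppose that for each $\theta\in[0,\sigma]$,
\begin{equation}\label{eq:hyp}
\|Su\,\ov{Sv}\|_X\ls_\theta M\|u\|_{H^{\sigma-\theta}}\|v\|_{H^\theta}.
\end{equation}
Then $\|\sd^\sigma(Su\,\ov{Sv})\|_X\ls M\|u\|_{H^\sigma}\|v\|_{H^\sigma}$.
\end{lemma}

\begin{proof}
We may assume that $\sigma>0$ and, by density, that $\widehat u$ and $\widehat v$ have compact support. Fix an integer $m>\sigma/2$ and put $s=\sigma/m\in(0,2)$. Let $B$ be the continuous centered real Gaussian field on $\R^{d+1}$ with
\[
B(0)=0,\qquad \E(B(a)-B(b))^2=|a-b|^s.
\]
(It exists because $|a-b|^s=c\int|e^{iy\cdot a}-e^{iy\cdot b}|^2|y|^{-d-1-s}dy$ is a squared Hilbert distance.) Put $B_1(\xi)=B(\xi,1)$ and $B_0(\eta)=B(\eta,0)$. With $c_j=(2j-1)!!$, the Gaussian moments are
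\[
\E(B_1(\xi)-B_0(\eta))^{2m}=c_m\langle\xi-\eta\rangle^\sigma,\qquad
\E B_1(\xi)^{2j}=c_j\langle\xi\rangle^{js},\qquad
\E B_0(\eta)^{2j}=c_j|\eta|^{js}.
\]
On the Fourier side, $\sd^\sigma(Su\,\ov{Sv})$ carries the factor $\langle\xi-\eta\rangle^\sigma$. So the binomial theorem and Fubini's theorem give
\[
\sd^\sigma(Su\,\ov{Sv})=\frac1{c_m}\sum_{j=0}^{2m}(-1)^j\binom{2m}j\,
\E\Big[SB_1(D)^ju\ \ov{SB_0(D)^{2m-j}v}\Big].
\]
Apply \eqref{eq:hyp} to the $j$-th term with $\theta=js/2$. By the Cauchy--Schwarz inequality, its norm in $X$ is at most a constant times
\[
M\Big(\E\|B_1(D)^ju\|_{H^{\sigma-\theta}}^2\Big)^{1/2}\Big(\E\|B_0(D)^{2m-j}v\|_{H^\theta}^2\Big)^{1/2}.
\]
Since $js=2\theta$ and $(2m-j)s=2(\sigma-\theta)$, Plancherel's theorem and the moment formulas bound this by $CM\|u\|_{H^\sigma}\|v\|_{H^\sigma}$.
\end{proof}

The functions $u_n$ and $v_n$ are unit vectors in $H^\sigma$. Hence Lemmas \ref{lem:series} and \ref{lem:key} show that \eqref{eq:hyp} implies
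\begin{equation}\label{eq:master}
\Big\|\sd^\sigma\sum_na_ng_n\,Su_n\ov{Sv_n}\Big\|_{L^r_\omega X}\ls r^{1/2}M\|\gamma_0\|_{\CH^{\sigma,\alpha}},
\end{equation}
with $\alpha$ as in Lemma \ref{lem:series}. It only remains to check \eqref{eq:hyp}, which has no derivative on the left.

\subsection{Proof of Theorem \ref{thm:1}}
We need \eqref{eq:hyp} with $S=U$ and $M=1$. For $\sigma=0$, use H\"older's inequality and \eqref{eq:Str} at $(2p,2q)$. For $\sigma>0$, put
\[
\frac1{q_\theta}=\frac1{2q}+\Big(\frac12-\frac\theta\sigma\Big)\min\Big(\frac1q,\frac\sigma d\Big),\qquad
\frac2{p_\theta}=\frac d2-\theta-\frac d{q_\theta}.
\]
Then $\frac1{q_{\sigma-\theta}}+\frac1{q_\theta}=\frac1q$ and $\frac1{p_{\sigma-\theta}}+\frac1{p_\theta}=\frac1p$. So H\"older's inequality suffices, provided that \eqref{eq:Str} applies to $(p_\theta,q_\theta)$ with $s=\theta$.

If $\sigma<d/q$, it does, since $p_\theta=2p$ and $q_\theta<\infty$. If $\sigma\ge d/q$, then $1/q_\theta=(1-\theta/\sigma)/q$ and
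\[
0<\frac d2-\sigma\le\frac2{p_\theta}\le\frac d2-\frac dq\le1.
\]
In this case $(p_\theta,q_\theta)=(2,\infty)$ forces $\theta=\sigma=\frac d2-1=\frac dq$, which is \eqref{eq:exc}.\qed

\subsection{Proof of Theorem \ref{thm:2}}
We have $\Pi_kF=(e^{ik\cdot x}\psi)*\Pi_kF$ for a fixed Schwartz function $\psi$. Young's inequality therefore gives $\|\Pi_kF\|_{L^{2\wq}}\ls\|\Pi_kF\|_{L^{2q}}$ uniformly in $k$. By Lemma \ref{lem:series} for $(h_k)$ and by \eqref{eq:Str},
\[
\|U\CR^\wo u\|_{L^{2r}_\wo L^{2p}_tL^{2\wq}_x}\ls r^{1/2}\Big(\sum_k\|U\Pi_ku\|^2_{L^{2p}_tL^{2q}_x}\Big)^{1/2}\ls r^{1/2}\|u\|_{L^2}.
\]
(This is the Wiener-randomized Strichartz estimate; compare \cite{BOP}.) By H\"older's inequality, \eqref{eq:hyp} holds with $M=r$. Now apply \eqref{eq:master}, in which $\alpha=2$.\qed

\subsection{Failure at the exceptional exponents}
We prove Proposition \ref{prop:false}. A related bilinear counterexample for $d=2$ is due to Tao \cite{Tao}. We use the result of Guo, Li, Nakanishi and Yan \cite[Theorem 1.1]{GLNY} that, for $d\ge3$ and $\sigma=\frac d2-1$, the estimate
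\begin{equation}\label{eq:GLNY}
\|Uu\|_{L^2_tL^\infty_x}\ls\|u\|_{H^\sigma}
\end{equation}
is false. Suppose that \eqref{eq:main1} holds at \eqref{eq:exc} in rank one, that is,
\begin{equation}\label{eq:bil}
\|\sd^\sigma(Uu\,\ov{Uv})\|_{L^1_tL^q_x}\ls\|u\|_{H^\sigma}\|v\|_{H^\sigma}.
\end{equation}
We shall deduce \eqref{eq:GLNY}.

Fix $u$ with $\widehat u$ compactly supported, distinct points $x_1,\dots,x_J$, and $\beta_1,\dots,\beta_J\in C_c^\infty(\R)$. Put $b_j(t)=\int e^{-it\lambda}\beta_j(\lambda)d\lambda$. For large $N$, define
\[
\widehat{v_N}(\xi)=|\xi|^{2-d}\sum_je^{-ix_j\cdot\xi}\beta_j(|\xi|^2-N^2).
\]
Let $\Lambda(y)$ be the mean of $e^{iy\cdot e}$ over unit vectors $e$, and write $\Lambda_{jk}=\Lambda(\sqrt{N^2+\lambda}\,(x_k-x_j))$. As $N\to\infty$, $\Lambda_{jk}\to\delta_{jk}$. Polar coordinates with $\lambda=|\xi|^2-N^2$ give, for positive constants $c,c',c''$,
\begin{align*}
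e^{itN^2}U(t)v_N(x_k)&=c\sum_j\int e^{-it\lambda}\beta_j\Lambda_{jk}\,d\lambda\longrightarrow c\,b_k(t),\\
\|v_N\|_{H^\sigma}^2&=c'\sum_{j,k}\int\Big(1+\frac1{N^2+\lambda}\Big)^\sigma\beta_j\ov{\beta_k}\Lambda_{jk}\,d\lambda\longrightarrow c''\sum_j\|b_j\|_{L^2}^2.
\end{align*}
For large $N$, the product $F=Uu\,\ov{Uv_N}$ has frequencies in $N/2\le|\xi|\le2N$. Since $d/q=\sigma$, Bernstein's inequality gives $\|F\|_{L^\infty_x}\ls\|\sd^\sigma F\|_{L^q_x}$. Hence \eqref{eq:bil} and Fatou's lemma yield
\[
\int\max_k|U(t)u(x_k)\,b_k(t)|\,dt\ls\|u\|_{H^\sigma}\Big(\sum_k\|b_k\|_{L^2}^2\Big)^{1/2},
\]
with a constant independent of the points and of $J$. By density this holds for all $b_k\in L^2$.

Partition $\R$ into measurable sets $I_k$ on which $\max_j|U(t)u(x_j)|$ is attained at $j=k$. Take $b_k=b\mathbf 1_{I_k}$ with arbitrary $b\in L^2$. By duality,
\[
\big\|\max_j|U(t)u(x_j)|\big\|_{L^2_t}\ls\|u\|_{H^\sigma}.
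\]
Let the points exhaust a countable dense set. We obtain \eqref{eq:GLNY} for a dense class of $u$, hence for all $u$. This is a contradiction.\qed

\section{Application to the Hartree equation: unique existence of the local solution}

\subsection{Preliminaries}
Let $T\le1$, and put
\[
\beta=2q',\qquad Y=L^{p'}_TL^{q'}_x,\qquad E=L^p_T(L^2\cap L^\nu),\qquad
GF(t)=\int_0^tU(t-\tau)F(\tau)\,d\tau.
\]
Elements of $E$ are real-valued. We have $\|V\|_Y\le\|V\|_E$ and $\|V\|_{L^1_TL^2}\le T^{1/p'}\|V\|_E$. By Young's inequality, convolution with $w$ maps $L^2+L^q$ to $L^2\cap L^\nu$. We quote the following facts.

\smallskip
(a) Call $(a,b)\in[2,\infty]^2$ admissible if $\frac2a+\frac db=\frac d2$ and $(a,b,d)\ne(2,\infty,2)$. For such a pair, $G$ maps $L^{a'}_TL^{b'}_x$ boundedly to $\CS=C_TL^2_x\cap L^{2p}_TL^{2q}_x$ \cite{KT}. By Minkowski's inequality, the same holds for $L^2_y$-valued functions. With H\"older's inequality, this gives
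\begin{equation}\label{eq:G}
\|GF\|_\CS\ls\|F\|_{L^1_TL^2},\qquad\|G(V\Psi)\|_\CS\ls\|V\|_Y\|\Psi\|_\CS.
\end{equation}
For $V\in E$, there is a strongly continuous unitary family $U_V(t)$ such that $U_Vu$ is the unique solution in $\CS$ of $U_Vu=Uu-iG(VU_Vu)$ \cite{Ya}.

\smallskip
(b) For $1+\frac d2\le q'<\infty$ and $\frac2{p'}+\frac d{q'}=2$, we have $\|\int U^*VU\,dt\|_{\FS^{2q'}}\ls\|V\|_{L^{p'}_tL^{q'}_x}$. This is the dual form of the estimate in \cite{FLLS}, and our exponents satisfy its assumptions.

\smallskip
(c) For operators on $L^2([0,T];L^2_x)$, truncation of the kernel to $\tau<t$ is bounded on $\FS^\beta$ when $1<\beta<\infty$ \cite[Theorem III.6.2]{GK}.

\smallskip
For a weight $m(t,x)\ge0$, regard $mU$ as a map from $L^2_x$ to $L^2_TL^2_x$. Then $(mU)^*mU=\int_0^TU^*m^2U\,dt$, and $mGm$ is the truncation of $mU(mU)^*$. As in \cite{Had}, facts (b) and (c) give
\begin{equation}\label{eq:Sch}
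\|mU\|_{\FS^{2\beta}}^2+\|mGm\|_{\FS^\beta}\ls\|m^2\|_Y.
\end{equation}

Equation \eqref{eq:NLH} is understood in Duhamel form,
\begin{equation}\label{eq:Duh}
U(t)^*Q(t)U(t)=Q_0-i\int_0^tU^*[V,Q+\gamma_f]U\,d\tau,
\end{equation}
tested on Schwartz functions, with $V=w*\rho_Q$. A Hilbert--Schmidt kernel need not have a diagonal, so $\rho_Q$ requires a convention. It is the free density $\rho(UQ_0U^*)$ plus the density of the remainder. For fixed $V$, the latter is defined for $Q_0$ of finite rank and extended to $\FS^q$ by continuity; compare \cite{HR}.

We fix a small $\eta=\eta(d)>0$ and let $\mathcal B=\{V\in E:\|V\|_E\le\eta\}$. Constants may now depend on $f$, $w$ and $\eta$. The next lemma treats kernels as vector-valued solutions, in the spirit of \cite{CHP,CdS}.

\begin{lemma}\label{lem:lin}
Let $V\in\mathcal B$ and $Q_0\in\FS^2$. The only solution of \eqref{eq:Duh} in $C_T\FS^2$ is
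\[
Q=U_VQ_0U_V^*+P_V,\qquad P_V=U_V\gamma_fU_V^*-\gamma_f.
\]
Moreover, for $V,\widetilde V\in\mathcal B$,
\begin{equation}\label{eq:PV}
\|\rho(P_V)-\rho(P_{\widetilde V})\|_{L^p_T(L^2+L^q)}\ls T^{1/p'}\|V-\widetilde V\|_E.
\end{equation}
\end{lemma}

\begin{proof}
Write $f=f_0f_1$ with $f_j$ real and $|f_j|=|f|^{1/2}$. Put $A_j=Uf_j(D)$ and $Z_j^V=(U_V-U)f_j(D)$, and view their kernels as $L^2_y$-valued functions of $(t,x)$. The norm $\|A_j(t,x,\cdot)\|_{L^2_y}$ is a finite constant, and
\[
Z_j^V=-iG(VA_j+VZ_j^V).
\]
By \eqref{eq:G} and the smallness of $\eta$, we get $\|Z_j^V\|_\CS\ls\|V\|_{L^1_TL^2}\le T^{1/p'}\eta$. Subtracting two such equations gives
\[
\|Z_j^V-Z_j^{\widetilde V}\|_\CS\ls\|V-\widetilde V\|_{L^1_TL^2}+\|V-\widetilde V\|_Y\|Z_j^{\widetilde V}\|_\CS\ls T^{1/p'}\|V-\widetilde V\|_E.
\]
Now
\[
P_V=Z_0^VA_1^*+A_0(Z_1^V)^*+Z_0^V(Z_1^V)^*\in C_T\FS^2.
\]
The density of each product is the $L^2_y$ inner product of the two kernels. The first two densities are thus controlled in $L^\infty_TL^2$ and the third in $L^p_TL^q$. This proves \eqref{eq:PV}.

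For Schwartz $\phi$, we have $\partial_t(U_V^*U\phi)=iU_V^*VU\phi\in L^1_TL^2$. The product rule then shows that $Q$ solves \eqref{eq:Duh}.

For uniqueness, let $W$ be the difference of two solutions, and define $\mu<2$ by $\frac2\mu+\frac d\nu=2$. Use H\"older's inequality on $V$ times the kernel of $WU$, and then (a) with $a'=\mu$ and $\frac1{b'}=\frac12+\frac1\nu$. On any interval $I$, we get
\[
\Big\|\int_IU^*VWU\,d\tau\Big\|_{\FS^2}\ls\|V\|_{L^\mu(I;L^\nu)}\|W\|_{L^\infty(I;\FS^2)}.
\]
The other half of the commutator is handled by taking adjoints. So $W$ vanishes on successive short intervals.
\end{proof}

\subsection{Key estimate}
For $Q_0\in\FS^q$, define
\[
\kappa(T)=\sup\big\{\|mUQ_0(mU)^*\|_{\FS^{\beta'}}:\ m\ge0,\ \|m^2\|_Y\le1\big\}.
\]
Since $\frac1{\beta'}=\frac1\beta+\frac1q$, H\"older's inequality and \eqref{eq:Sch} give $\kappa(T)\ls\|Q_0\|_{\FS^q}$. If $Q_0=|u\rangle\langle v|$, then $\kappa(T)\le\|Uu\|_{L^{2p}_TL^{2q}}\|Uv\|_{L^{2p}_TL^{2q}}$. Finite-rank operators are dense in $\FS^q$, so $\kappa(T)\to0$ as $T\to0$ for every $Q_0\in\FS^q$.

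\begin{lemma}\label{lem:res}
For $V\in\mathcal B$, the function $N_V=\rho(U_VQ_0U_V^*-UQ_0U^*)\in L^p_TL^q$ extends continuously from finite-rank $Q_0$ to $\FS^q$. For $V,\widetilde V\in\mathcal B$,
\[
\|N_V-N_{\widetilde V}\|_{L^p_TL^q}\ls\kappa(T)\|V-\widetilde V\|_Y.
\]
\end{lemma}

\begin{proof}
Since $N_0=0$ and $\kappa(T)\ls\|Q_0\|_{\FS^q}$, it suffices to prove the inequality for finite-rank $Q_0$ and $V\ne\widetilde V$. Take $\phi$ with $\|\phi\|_Y\le\eta$, and put
\[
\delta=\|V-\widetilde V\|_Y/\eta,\qquad m^2=|V|+|\widetilde V|+\delta^{-1}|V-\widetilde V|+|\phi|.
\]
Then $\|m^2\|_Y\le4\eta$, and we can write
\[
V=m^2v,\quad\widetilde V=m^2\widetilde v,\quad\phi=m^2\psi,\qquad|v|,|\widetilde v|,|\psi|\le1,\quad|v-\widetilde v|\le\delta.
\]
By \eqref{eq:Sch}, $K=mGm$ satisfies $\|K\|_{\FS^\beta}\le\frac12$ if $\eta$ is small. Hence $R=(1+iKv)^{-1}$ and $\widetilde R=(1+iK\widetilde v)^{-1}$ have norm at most $2$, and
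\[
\|R-\widetilde R\|_{\FS^\beta}=\|RK(v-\widetilde v)\widetilde R\|_{\FS^\beta}\le2\delta.
\]
The equation for $U_V$ reads $mU_V=R\,mU$, and likewise for $\widetilde V$. With $\Gamma=mUQ_0(mU)^*$, we conclude that
\[
\Big|\iint\phi\,(N_V-N_{\widetilde V})\,dx\,dt\Big|
=\big|\Tr\psi(R\Gamma R^*-\widetilde R\Gamma\widetilde R^*)\big|
\le8\delta\|\Gamma\|_{\FS^{\beta'}}\le32\kappa(T)\|V-\widetilde V\|_Y.
\]
Taking the supremum over $\phi$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
Since $\E\sum_n|a_ng_n|^q<\infty$, we have $Q_0^\omega\in\FS^q$ almost surely. Theorem \ref{thm:1}, with $\sigma=0$ and $\alpha=q$, gives $\rho_0=\rho(UQ_0^\omega U^*)\in L^p_tL^q_x$ almost surely. Fix such an $\omega$ and use $Q_0^\omega$ as the datum.

By Lemma \ref{lem:lin}, solutions with potential in $\mathcal B$ correspond exactly to fixed points in $\mathcal B$ of
\[
\Phi(V)=w*\big(\rho_0+N_V+\rho(P_V)\big).
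\]
This function is real because $Q_0^\omega$ and $\gamma_f$ are self-adjoint. Lemmas \ref{lem:lin} and \ref{lem:res} give
\[
\|\Phi(0)\|_E\ls\|\rho_0\|_{L^p_TL^q},\qquad
\|\Phi(V)-\Phi(\widetilde V)\|_E\ls\big(\kappa(T)+T^{1/p'}\big)\|V-\widetilde V\|_E.
\]
For all small $T$, we therefore have $\|\Phi(0)\|_E\le\eta/4$ and a Lipschitz constant at most $\frac12$. So $\Phi$ has a unique fixed point $V\in\mathcal B$, and $\|V\|_E\le\eta/2$. The corresponding solution satisfies $\rho_Q=\rho_0+N_V+\rho(P_V)\in L^p_T(L^2+L^q)$.

Finally, let another solution have potential $\widetilde V\in E$. Let $[0,T_1]\subset[0,T]$ be the longest interval on which $\widetilde V$ has norm at most $\eta$. On this interval $\widetilde V$ is the fixed point, so it equals $V$ and has norm at most $\eta/2$. The norm is continuous in $T_1$, so $T_1=T$. Hence $\widetilde V=V$, and the two solutions agree by Lemma \ref{lem:lin}.\qed

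\end{document}
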